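# Continuum limit of Haldane graphene billiards and relativistic neutrino billiards

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite honeycomb lattices subject to the critical Haldane model, known as Haldane graphene billiards, have been found numerically to share their spectral correlations with relativistic neutrino billiards. We analyze their continuum limit rigorously and compare the two systems level by level. For every smooth shape and every edge termination, the relative difference between corresponding levels is $O(t_1/M+ME/t_1^2)$. Here $t_1$ is the nearest-neighbor hopping, $M$ the onsite potential and $E$ the energy. With $N$ sites and a suitable $M$, the lowest $o(N^{1/5})$ levels therefore agree to a vanishing fraction of the mean spacing. This holds for massive neutrino billiards as well. At fixed $M$, every continuum limit is a Dirac billiard whose boundary condition contains one positive function $\kappa$, with $\kappa=1$ for the neutrino billiard. We find $\kappa=1$ on armchair edges and $\ln\kappa=\pm\operatorname{arsinh}(3t_1/2M)$ on zigzag edges. Thus the limit is in general not the neutrino billiard. Nevertheless, for every $M>0$, lattices bounded by armchair facets reproduce the neutrino billiard of any simply connected shape.

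## I. Introduction

The low-energy excitations of graphene occupy two conical valleys, each described by the Dirac equation for a massless spin-1/2 particle. It is therefore natural to compare graphene billiards (GBs), which are finite pieces of the honeycomb lattice, with the neutrino billiards (NBs) of Berry and Mondragon [1]. The latter violate time-reversal invariance. In a GB, however, the edge couples the two valleys, and the spectral statistics are those of a nonrelativistic quantum billiard (QB).

Nguyen and Dietz [2] removed one valley by tuning the Haldane model [3] to its critical point. For three shapes and $M\le0.4t_1$, their numerical spectra of these Haldane GBs showed the correlations of NBs. The comparison was extended to scarred states of the stadium in Ref. [4] and is reviewed in Ref. [5]. This evidence is numerical. It leaves open which boundary condition (BC) the lattice imposes on the remaining valley, and whether individual levels approach those of the NB.

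Several analytical results bear on these questions. Effective BCs for straight edges of ordinary graphene were derived in Ref. [6]. For confinement in one direction, Refs. [7,8] related the Berry–Mondragon BC to a Wilson term quadratic in the momentum. Edge states of straight Haldane and Kane–Mele edges were calculated in Ref. [9], and boundaries of critical Chern insulators are studied in Ref. [10]. Rigorous derivations of the NB start from a continuum Dirac operator with a large exterior mass [11–13]. We know of no convergence theorem for Haldane GBs.

The objective of this work is to provide such theorems, allowing for curved and atomically rough edges. In Sec. II we write the critical Haldane model as a lattice Dirac operator with a nonnegative Wilson term. Section III contains the two estimates on which the proofs rest. In Sec. IV we compare the levels with those of NBs (Theorem 1), characterize the continuum limits (Theorem 2), determine the BC of zigzag and armchair edges (Theorem 3), and construct NBs at arbitrary $M$ (Theorem 4). Section V discusses the results and their limitations.

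## II. Haldane model

### A. Tight-binding model at the critical point

We use the conventions of Ref. [2]. The bond vectors $\mathbf a_j$, $j=1,2,3$, point from sublattice $A$ to sublattice $B$. They have complex coordinates $a\omega_j$, with $\omega_j=e^{2\pi i(j-1)/3}$. The next-nearest-neighbor vectors are $\mathbf b_1=\mathbf a_2-\mathbf a_3$ and its cyclic permutations. The Hamiltonian is

$$
H(\mathbf k)=t_1\sum_j\big[\sigma_x\cos(\mathbf k\cdot\mathbf a_j)-\sigma_y\sin(\mathbf k\cdot\mathbf a_j)\big]+\Big[M-2t_2\sum_j\sin(\mathbf k\cdot\mathbf b_j)\Big]\sigma_z ,\tag{1}
$$

with $t_1,M>0$ and $t_2=M/(3\sqrt3)$. We set

$$
v=\tfrac32t_1a,\qquad \mu=M/t_1,\qquad \varepsilon=\tfrac12\mu a .
$$

Lengths are measured in units of the billiard size. Throughout, $a$ is small, $\varepsilon\le1$, and $\mu\ge\mu_0$ for an arbitrary fixed $\mu_0>0$. Positive constants $c,C$ are independent of $a$ and $\mu$.

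The gapless point is $\mathbf K=(0,-4\pi/(3\sqrt3a))$. Write the amplitudes as $e^{i\mathbf K\cdot x}\psi_1(x)$ on $A$ and $-ie^{i\mathbf K\cdot x}\psi_2(x)$ on $B$. Then $H/v$ becomes $h_\infty=D_a+\sigma_zW$, where

$$
(D_a\psi)_1(x)=-\frac{2i}{3a}\sum_j\bar\omega_j\psi_2(x+\mathbf a_j),\qquad
(D_a\psi)_2(x)=\frac{2i}{3a}\sum_j\omega_j\psi_1(x-\mathbf a_j).\tag{2}
$$

On both sublattices, $W$ multiplies the Fourier component $q=\mathbf k-\mathbf K$ by

$$
W(q)=\frac{8\varepsilon}{9a^2}\Big[\sum_js_j^2-\frac2{\sqrt3}s_1s_2s_3\Big],\qquad s_j=\sin\frac{q\cdot\mathbf b_j}2 .\tag{3}
$$

This follows from $e^{i\mathbf K\cdot\mathbf b_j}=e^{2\pi i/3}$ and $\sum_j\sin(q\cdot\mathbf b_j)=-4s_1s_2s_3$.

We regard each $\psi_i$ as constant on the Wigner–Seitz cells of its sublattice, so that all states lie in $L^2(\mathbb R^2,\mathbb C^2)$. Let $\psi_y(x)=\psi(x-y)$ and $\|\nabla_a\psi\|^2=a^{-2}\sum_j\|\psi-\psi_{\mathbf b_j}\|^2$.

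Since $9-4\sum s_j^2=|\sum e^{iq\cdot\mathbf a_j}|^2\ge0$, the inequality of arithmetic and geometric means gives $\frac2{\sqrt3}|s_1s_2s_3|\le\frac13\sum s_j^2$. Hence

$$
\langle\psi,W\psi\rangle\ge\tfrac4{27}\,\varepsilon\|\nabla_a\psi\|^2,\qquad h_\infty^2=D_a^2+W^2\ge c|q|^2 .\tag{4}
$$

The second bound holds on the Brillouin zone centered at $q=0$. It comes from $D_a^2=q^2[1+O(a|q|)]$ for small $a|q|$, and from $W$ elsewhere.

All hopping amplitudes are at most $C\varepsilon/a^2$, and $\|D_a\psi\|\le C\|\nabla_a\psi\|$. Since $W(q)=\varepsilon q^2+O(\varepsilon a|q|^3)$, every fixed smooth function $\zeta$ satisfies

$$
\|[W,\zeta]\psi\|\le C_\zeta\,\varepsilon\,(\|\nabla_a\psi\|+\|\psi\|).\tag{5}
$$

Let $SF$ denote the values of a smooth spinor $F$ on the sites, and let $u^*(x)$ be the maximum of $|u|$ within distance $3a$ of $x$. With $D=-i\boldsymbol\sigma\cdot\nabla$, Taylor's formula gives

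$$
|h_\infty SF-S(D-\varepsilon\sigma_z\Delta)F|\le Ca\,(\nabla^2F)^*+C\varepsilon a\,(\nabla^3F)^* .\tag{6}
$$

### B. Finite-size lattices

The billiard domain $\Omega$ is bounded, and its boundary is piecewise $C^\infty$ without cusps. The outward normal is $\mathbf n=(\cos\alpha,\sin\alpha)$. Let $\Sigma_\rho$ be the set of points within distance $\rho$ of $\partial\Omega$, and let $\|u\|_\rho$ be the $L^2$ norm on $\Sigma_\rho$.

Fix $R\ge0$. A *Haldane GB* is any set $\Lambda$ of sites in $\Omega$ that contains all sites of $\Omega\setminus\Sigma_{Ra}$. The termination within $\Sigma_{Ra}$ is arbitrary. Constants may depend on $\Omega$, $R$ and $\mu_0$.

With $\Pi$ the projection onto states on $\Lambda$, the Hamiltonian is $h=\Pi h_\infty\Pi$. Its positive eigenvalues are $\tilde k_1\le\tilde k_2\le\dots$, and the energies are $E_n=v\tilde k_n$. For a state $\psi$ on $\Lambda$ we write

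$$
h_\infty\psi=h\psi+g .
$$

The boundary source $g$ is produced by the severed bonds. The cells at both ends of these bonds lie in $\Sigma_r$, where $r=(R+3)a$.

We need three elementary inequalities, valid for $\rho\ge a$. The first is

$$
\|u\|_\rho^2\le C\rho\,\|u\|\,\|\nabla u\| .\tag{7}
$$

It holds for $u\in H^1(\mathbb R^2)$ and, with $\nabla_a$, for lattice functions. To see this, cover $\partial\Omega$ by finitely many patches, each with a lattice direction transverse to the boundary. Lines in that direction cross $\Sigma_\rho$ over a length $O(\rho)$. On each line, use $\max|u|^2\le2\|u\|\|u'\|$ or its discrete version.

In each patch, a lattice translation of length $O(\rho)$ moves the layer out of $\Omega\cup\Sigma_a$. So if $u$ vanishes outside that set, and if $\psi$ is a state on $\Lambda$, then

$$
\|u\|_\rho\le C\max_{|y|\le C\rho}\|u-u_y\|,\qquad \|\psi\|_\rho\le C\rho\|\nabla_a\psi\| .\tag{8}
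$$

Finally, suppose that $\|u\|_{H^s}\le Ak^s$ for $s\le3$ and that $ak\le C$. Sobolev's inequality on discs of radius $3a$, together with (7), yields

$$
\|u^*\|\le CA,\qquad \|u^*\|_\rho^2\le C\rho kA^2 .\tag{9}
$$

## III. Analytical methods

### A. Neutrino billiards with a general boundary condition

Let $\mathcal X$ consist of the spinors $\psi\in L^2(\Omega)$ whose extension by zero obeys $D\psi=f+\gamma\,\delta_{\partial\Omega}$, with $f\in L^2(\Omega)$ and $\gamma\in L^2(\partial\Omega)$. Such a spinor is the sum of a locally $H^1$ function and Cauchy integrals of $\gamma$.

On a Lipschitz curve, Cauchy integrals of $L^2$ densities have one-sided boundary values in $L^2$, which obey Plemelj's jump formula [14]. Therefore $\psi$ has a boundary value, $\gamma=i\boldsymbol\sigma\cdot\mathbf n\,\psi$, and Green's formula holds on $\mathcal X$. Writing $D\psi$ for $f$ from now on, it reads

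$$
\langle\psi,D\phi\rangle-\langle D\psi,\phi\rangle=-i\oint\psi^\dagger\boldsymbol\sigma\cdot\mathbf n\,\phi .\tag{10}
$$

In particular,

$$
\operatorname{Re}\langle\sigma_z\psi,D\psi\rangle=\oint\operatorname{Im}\big(e^{-i\alpha}\bar\psi_1\psi_2\big).\tag{11}
$$

For a measurable function $\kappa>0$ on $\partial\Omega$, let $\mathcal D_\kappa$ be $D$ restricted to the spinors in $\mathcal X$ with

$$
\psi_2=i\kappa\,e^{i\alpha}\psi_1\quad\text{on }\partial\Omega .\tag{12}
$$

By (10) this operator is symmetric. By (11), a zero mode has vanishing boundary value, and hence vanishes.

The NB is $\mathcal D_1$, and we denote its positive eigenvalues by $k_1\le k_2\le\dots$. Its spectrum is symmetric under $\psi\mapsto\sigma_x\bar\psi$. For smooth $\Omega$, it is self-adjoint on the $H^1$ spinors obeying the BC [15]. The BC is elliptic, so that $\|\phi\|_{H^{s+1}}\le C_s(\|D\phi\|_{H^s}+\|\phi\|)$ on its domain [16].

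### B. Estimates for lattice states

**Lemma 1.** *Every state $\psi$ on $\Lambda$ satisfies*

$$
\tfrac4{27}\varepsilon\|\nabla_a\psi\|^2\le\operatorname{Re}\langle\sigma_z\psi,h\psi\rangle,\tag{13}
$$

$$
a\|g\|^2\le C\varepsilon Y^2,\qquad Y^2=\|\nabla_a\psi\|^2+\|\psi\|^2+\|h\psi\|^2 .\tag{14}
$$

*If $\|\psi\|\le1$ and $\|h\psi\|\le k$, with $1\le k\le1/\varepsilon$, then for all $y\in\mathbb R^2$*

$$
\varepsilon\|\nabla_a\psi\|^2+a\|g\|^2\le Ck,\qquad \|\psi-\psi_y\|^2\le Ck(|y|+a).\tag{15}
$$

*Proof.* Since $\sigma_zD_a$ is anti-Hermitian, the right side of (13) equals $\langle\psi,W\psi\rangle$. Now apply (4).

For (14) we adapt Savaré's translation method [17]. Let $u=\zeta\psi$, where $\zeta$ belongs to a fixed partition of unity subordinate to the boundary patches. From $\Pi W\psi=\sigma_z(h\psi-\Pi D_a\psi)$ and (5) we get $\|\Pi Wu\|\le CY$.

Choose an inward lattice vector $y$ with $|y|\le Ca$ such that $u_y$ is supported in $\Omega\setminus\Sigma_r$. Then $w=u-u_y$ is a state on $\Lambda$. Translation invariance of $W$ gives

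$$
\tfrac4{27}\varepsilon\|\nabla_aw\|^2\le\langle w,Ww\rangle=2\operatorname{Re}\langle w,\Pi Wu\rangle\le CaY^2 .
$$

By (8), $\|u\|_r^2=\|w\|_r^2\le Ca^3Y^2/\varepsilon$. Summing over the patches and using $\|g\|\le C\varepsilon a^{-2}\|\psi\|_r$ proves (14). The first part of (15) follows from (13) and (14).

For the second part, let $y\ne0$ be a lattice vector and put $L=|y|^{-2}+\nabla_a^\dagger\nabla_a$. We have $|1-e^{iq\cdot y}|\le C|q|L(q)^{-1/2}$. Hence, by (4),

$$
\|\psi-\psi_y\|\le C\|L^{-1/2}h_\infty\psi\|\le Ck|y|+C\|L^{-1/2}g\| .
$$

For every lattice function $u$, Eq. (7) gives

$$
|\langle u,g\rangle|^2\le\|g\|^2\|u\|_r^2\le Ck\|u\|\|\nabla_au\|\le Ck|y|\,\|L^{1/2}u\|^2 .
$$

Thus $\|L^{-1/2}g\|^2\le Ck|y|$. This proves the claim for $k|y|\le1$, and otherwise it is trivial. A general $y$ lies within distance $a$ of a lattice vector. The remaining shift contributes at most $Ca^2\|\nabla_a\psi\|^2\le Cak$. ∎

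### C. Transfer of spinors to the lattice

Let $\Omega$ be smooth. Choose a smooth function $d$ that is positive in $\Omega$, negative outside $\bar\Omega$, constant far away, and equal to the signed distance near $\partial\Omega$. We transfer spinors to the lattice by

$$
J\phi=\Pi S\big[(1-e^{-d/\varepsilon})\phi\big].
$$

**Lemma 2.** *Let $\psi$ and $k$ be as in (15). Let $\phi$ be a spinor on the plane that obeys (12) with $\kappa=1$ and satisfies $\|\phi\|_{H^s}\le k^s$ for $s\le5$. Then*

$$
|\langle h\psi,J\phi\rangle-\langle\psi,JD\phi\rangle|\le Ck\,(\mu^{-1}+\varepsilon k).\tag{16}
$$

*Proof.* Put $\chi=e^{-d/\varepsilon}$ and $F=(1-\chi)\phi$. The difference in (16) equals $\langle\psi,\varrho\rangle-\langle g,SF\rangle$, where $\varrho=h_\infty SF-S[(1-\chi)D\phi]$.

On $\Sigma_r$ we have $|1-\chi|\le Ca/\varepsilon$. By (9) and (15),

$$
|\langle g,SF\rangle|\le C\sqrt{k/a}\;(a/\varepsilon)\sqrt{ak}\le Ck/\mu .
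$$

Direct differentiation gives

$$
(D-\varepsilon\sigma_z\Delta)F-(1-\chi)D\phi=-\varepsilon(1-\chi)\sigma_z\Delta\phi+\frac\chi\varepsilon B-\chi\sigma_z(\Delta d+2\nabla d\cdot\nabla)\phi ,
$$

with $B=(|\nabla d|^2\sigma_z-i\boldsymbol\sigma\cdot\nabla d)\phi$. On the boundary, $B=(\sigma_z+i\boldsymbol\sigma\cdot\mathbf n)\phi$. This vanishes precisely when $\phi$ obeys the Berry–Mondragon BC. Hardy's inequality therefore gives $\|B/d\|_{H^s}\le Ck^{s+1}$ for $s\le3$.

Let $\Phi_j=\sum_{i\le j}(\nabla^i\phi)^*$. Using (6) and $a\le C\varepsilon$, we obtain on $\Lambda$

$$
|\varrho|\le C\varepsilon(\Phi_2+a\Phi_3)+Ce^{-d/2\varepsilon}\Big[\frac a{\varepsilon^2}\Phi_0+\Phi_1+(B/d)^*\Big].
$$

By (9), the first term has norm at most $C\varepsilon k^2$.

In the second term, assign one factor $e^{-d/4\varepsilon}$ to $\psi$ and one to the bracket, and sum over layers of width $\varepsilon$. Equations (8) and (15) give $\|e^{-d/4\varepsilon}\psi\|\le C\sqrt{\varepsilon k}$. By (9), the weighted bracket has norm at most $C\sqrt{\varepsilon k}\,(a/\varepsilon^2+k)$ on $\Lambda$. The product of these two bounds is at most $Ck(\mu^{-1}+\varepsilon k)$. ∎

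The proof is local. It also applies to a domain with corners if $\phi$ is supported in a fixed small disc that meets only one smooth arc.

## IV. Spectral properties of Haldane GBs

### A. Haldane GBs with a smooth shape and large $M$

**Theorem 1.** *Let $\Omega$ be smooth. There are constants $c,C$ such that, for every edge termination and every $n$ with $k_n(\mu^{-1}+\varepsilon k_n)\le c$,*

$$
\Big|\frac{\tilde k_n}{k_n}-1\Big|\le C\big(\mu^{-1}+\varepsilon k_n\big)=C\Big(\frac{t_1}M+\frac{M\,vk_n}{3t_1^2}\Big).\tag{17}
$$

*Now change the onsite potentials to $\pm(M+vm)$, with $m>0$ fixed and $t_2$ unchanged. Then the same bound holds for the positive eigenvalues of the massive NB $\mathcal D_1+m\sigma_z$, with constants depending on $m$.*

*Proof.* Let $P(I)$ and $Q(I)$ be the spectral projections of $\mathcal D_1$ and $h$, regarded as projections in $L^2(\mathbb R^2,\mathbb C^2)$. For $I=[-k,k]$ we write $P_k$ and $Q_k$. Put $k=\max(1,k_n)$. The hypothesis makes $\varepsilon k$ and $ak$ as small as we wish.

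By elliptic regularity, every unit spinor in the range of $P_k$ has an extension with $\|\phi\|_{H^s}\le C_sk^s$. By (7), its extension by zero then obeys the translation bound in (15).

*Step 1: the low-energy spaces nearly contain each other.* Let $f$ be a unit vector in the range of $P_k$ or of $Q_k$. Put $\rho=\theta/k$, with $\theta$ small. Cut $f$ off to $\Omega\setminus\Sigma_{3\rho}$ and mollify it over distance $\rho$. This gives a smooth spinor $f^\rho$ supported in $\Omega\setminus\Sigma_{2\rho}$.

For $a,\varepsilon\ll\rho$, Eqs. (8) and (15) give $\|f-f^\rho\|\le C\sqrt\theta$. Also $\|\nabla^jf^\rho\|\le C_j\rho^{-j}$. Hence $Sf^\rho$ is a state on $\Lambda$, and (6) and (9) give

$$
\|Df^\rho\|+\|hSf^\rho\|\le C/\rho,\qquad\|Sf^\rho-f^\rho\|\le Ca/\rho .
$$

With $k'=k/\theta^2$, the spectral theorem yields

$$
\|(1-P_{k'})f\|+\|(1-Q_{k'})f\|\le C\big(\sqrt\theta+\theta+a/\rho\big).
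$$

Fix $\theta$, and then $c$, so that this is at most $1/4$.

By (9), $\|J\phi-\phi\|\le C\sqrt{\varepsilon k'}\,\|\phi\|\le\frac14\|\phi\|$ on the range of $P_{k'}$, after decreasing $c$ if necessary. Therefore $X=Q_{k'}JP_{k'}$ satisfies

$$
\|X\phi\|\ge\tfrac12\|\phi\|\ \text{ on }\operatorname{Ran}P_k,\qquad \|X^\dagger\psi\|\ge\tfrac12\|\psi\|\ \text{ on }\operatorname{Ran}Q_k .\tag{18}
$$

*Step 2: counting levels.* Lemma 2, applied at $k'$, gives

$$
\|hX-X\mathcal D_1\|\le\eta:=Ck(\mu^{-1}+\varepsilon k).
$$

We use the argument of Davis and Kahan [18]. Let $I\subset[-k,k]$ be a closed interval with center $k_0$ and half-width $b$. Let $I^+$ be $I$ widened by $3\eta$ on each side. For $Z=[1-Q(I^+)]XP(I)$,

$$
(b+3\eta)\|Z\|\le\|(h-k_0)Z\|\le\eta+b\|Z\| .
$$

Thus $\|Z\|\le1/3$. By (18), $Q(I^+)X$ is injective on the range of $P(I)$. The same reasoning applies to $X^\dagger$, so that

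$$
\operatorname{rank}P(I)\le\operatorname{rank}Q(I^+),\qquad \operatorname{rank}Q(I)\le\operatorname{rank}P(I^+).
$$

*Step 3: matching the labels.* For small $c$ we have $6\eta<k_1$. The second rank inequality then shows that $h$ has no eigenvalue in $[-3\eta,3\eta]$. The first, with $I=[0,k_n]$, gives $\tilde k_n\le k_n+3\eta$. If $\tilde k_n<k_n$, the second, with $I=[0,\tilde k_n]$, gives $k_n\le\tilde k_n+3\eta$. This proves (17).

For $m>0$ both operators acquire the bounded term $m\sigma_z$, which commutes with $J$. The massive NB has no zero mode, by (11). The proof is otherwise unchanged. ∎

To compare spectral fluctuations, we unfold the massless levels with Weyl's formula [1]. Put $e_n=|\Omega|k_n^2/4\pi$ and $\tilde e_n=|\Omega|\tilde k_n^2/4\pi$. The min-max principle bounds $k_n^2$ by the $n$th Dirichlet eigenvalue, so $k_n^2\le Cn$. Equation (17) then gives

$$
|\tilde e_n-e_n|\le C\big(n/\mu+\mu a\,n^{3/2}\big).
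$$

The number of sites $N$ is proportional to $a^{-2}$. Choosing $M=N^{1/5}t_1$, we obtain

$$
\max_{j\le n}|\tilde e_j-e_j|\le C\,n\,N^{-1/5}\qquad\text{for }n\le cN^{1/5}.\tag{19}
$$

Thus every unfolded spacing among the lowest $o(N^{1/5})$ levels differs from that of the NB by $o(1)$. Whatever limiting joint distribution of consecutive spacings the NB has, these levels of the Haldane GB have the same one. No assumption on the classical dynamics is needed.

### B. Haldane GBs with arbitrary $M$ and arbitrary edges

We now allow corners and include the case of fixed $M$, which is the setting of Refs. [2,4].

**Theorem 2.** *Consider any sequence of Haldane GBs in $\Omega$ with $a\to0$ and $\varepsilon\to0$. There are a subsequence and a measurable function $\kappa$, with $1/C\le\kappa\le C$, such that $\mathcal D_\kappa$ is self-adjoint with discrete spectrum and*

$$
\big\|(h\mp i)^{-1}\Pi-(\mathcal D_\kappa\mp i)^{-1}1_\Omega\big\|\to0 .\tag{20}
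$$

*In particular, the spectral projections converge, and each $\tilde k_n$ tends to the $n$th positive eigenvalue of $\mathcal D_\kappa$. If $\mu\to\infty$, then $\kappa=1$ and the whole sequence converges.*

*Proof.* The strategy is modeled on the compactness method of Murat and Tartar [19].

*Step 1: compactness.* Put $\mathcal R_a^\pm=(h\mp i)^{-1}\Pi$. Pass to a subsequence along which these mutually adjoint operators converge weakly to operators $\mathcal R^\pm$.

By (15) and the Kolmogorov–Riesz criterion, $\mathcal R_a^\pm f_a$ is relatively compact for every bounded sequence $f_a$. So the convergence is strong, and $\mathcal R^\pm$ is compact. Since the adjoints converge strongly too, $f_a\rightharpoonup f$ implies $\mathcal R_a^\pm f_a\to\mathcal R^\pm f$. Hence $\mathcal R_a^\pm\to\mathcal R^\pm$ in norm.

*Step 2: boundary values.* Call a sequence of lattice states $\psi_a$ *admissible* if $\psi_a\to\psi$ in $L^2$ and $\|h\psi_a\|$ is bounded. The sequences $\mathcal R_a^\pm f$ are admissible. By (5) and (13), multiplication by a smooth function preserves admissibility.

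Test $h_\infty\psi_a=h\psi_a+g_a$ with a sampled smooth spinor $u$ of compact support. The source term is controlled by (15) and by $\limsup a^{-1}\|Su\|_r^2\le C\oint|u|^2$. It follows that $\psi\in\mathcal X$, that $h\psi_a\rightharpoonup D\psi$, and that

$$
\oint|\psi|^2\le C\limsup a\|g_a\|^2\le C\operatorname{Re}\langle\sigma_z\psi,D\psi\rangle .\tag{21}
$$

The last step uses (13), (14) and $\varepsilon\to0$. We also obtain $\psi=\mathcal R^+(D-i)\psi$ and $(D\mp i)\mathcal R^\pm f=f$ in $\Omega$.

Apply (21) to $\zeta\psi_a$ for arbitrary smooth $\zeta$. Together with (11), this gives

$$
|\psi|^2\le C\operatorname{Im}\big(e^{-i\alpha}\bar\psi_1\psi_2\big)\quad\text{almost everywhere on }\partial\Omega .\tag{22}
$$

*Step 3: no outgoing current.* For two admissible sequences and a real smooth $\zeta$,

$$
\langle h\psi_a,\zeta\psi_a'\rangle-\langle\zeta\psi_a,h\psi_a'\rangle=\langle\psi_a,[h_\infty,\zeta]\psi_a'\rangle\to\langle\psi,-i(\boldsymbol\sigma\cdot\nabla\zeta)\psi'\rangle .
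$$

The commutator with $W$ contributes only $O(\sqrt\varepsilon)$, by (5) and (13). Comparison with (10) shows that

$$
\psi^\dagger\boldsymbol\sigma\cdot\mathbf n\,\psi'=0\quad\text{almost everywhere on }\partial\Omega .\tag{23}
$$

*Step 4: the BC.* At a boundary point where $\psi\ne0$, Eq. (22) allows us to write $\psi_2=i\kappa e^{i\alpha}\psi_1$, with $1+|\kappa|^2\le C\operatorname{Re}\kappa$. For two such spinors, Eq. (23) becomes $\kappa'=\bar\kappa$. Thus $\kappa$ is real, is the same for all limits, and lies in $[1/C,C]$.

To define $\kappa$ outside a single null set, use the spinors $\mathcal R^+f_j$ for a countable dense family $f_j$. Where all of them vanish, set $\kappa=1$. By (21) and density, every limit of an admissible sequence then obeys (12).

It follows that $\mathcal D_\kappa\mp i$ is surjective, with inverse $\mathcal R^\pm$ on $L^2(\Omega)$. So the symmetric operator $\mathcal D_\kappa$ is self-adjoint, and (20) holds. Since zero is not an eigenvalue, the labels of the positive eigenvalues are preserved in the limit.

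*Step 5: large $\mu$.* Let $\phi$ be smooth, supported near a regular boundary point, and subject to (12) with $\kappa=1$. If $\mu\to\infty$, Lemma 2 gives $\langle D\psi,\phi\rangle=\langle\psi,D\phi\rangle$ for all $\psi$ in the domain of $\mathcal D_\kappa$. By self-adjointness $\phi$ belongs to that domain, which forces $\kappa=1$. Every convergent subsequence therefore has the same limit. ∎

For $\kappa=0$ or $\kappa=\infty$, one spinor component would solve the Dirichlet problem of the QB. Theorem 2 excludes these values for every $M>0$, however rough the edge is.

### C. Haldane GBs with zigzag and armchair edges

**Theorem 3.** *Fix $\mu>0$ and put*

$$
\lambda=\frac3{2\mu}+\sqrt{1+\frac9{4\mu^2}} .\tag{24}
$$

*Suppose that, along a straight segment of $\partial\Omega$, the lattice consists of all sites on the inner side of the segment. Then on this segment the function $\kappa$ of Theorem 2 equals*

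- *$1$ for an armchair edge, that is, $\mathbf n\parallel\pm\mathbf b_j$;*
- *$1/\lambda$ for a zigzag edge, $\mathbf n\parallel\pm\mathbf a_j$, whose outermost row belongs to $A$ along the sequence;*
- *$\lambda$ for a zigzag edge whose outermost row belongs to $B$ along the sequence.*

*Proof.* It suffices to find a bounded zero mode $\Psi$ of the half-plane lattice that tends to a constant spinor $\xi\ne0$ in the interior. Indeed, let $\zeta$ be a smooth cutoff supported near an interior point of the segment. Then $h(\zeta\Psi)=\Pi[h_\infty,\zeta]\Psi$ is bounded, so $\zeta\Psi$ is admissible. Its limit $\zeta\xi$ must obey (12), which determines $\kappa$.

Number the rows parallel to the edge in the outward direction, with $l=-1$ the outermost one. We set $\Psi_1=f_l$ and $\Psi_2=ie^{i\alpha}f_l$ on row $l$. The hoppings reach at most two rows, so the termination requires $f_0=f_1=0$.

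*Zigzag edge.* The rows alternate between $A$ and $B$. On both sublattices, Eqs. (2) and (3) give the same recursion,

$$
3(f_{l+1}-f_{l-1})=\mu(f_{l+2}-2f_l+f_{l-2}).
$$

Its characteristic roots are $\pm1$, $\lambda$ and $-1/\lambda$. The required solution is

$$
f_l=1-\lambda^l\quad(l\text{ even}),\qquad f_l=\lambda-\lambda^l\quad(l\text{ odd}).
$$

In the interior, the amplitude on the sublattice of the outermost row is therefore $\lambda$ times that on the other sublattice. This gives the stated values.

*Armchair edge.* Every row contains both sublattices. For $f_l=z^l$ with $z=e^{i\theta}$, both equations reduce to $p(z)=0$, where

$$
p=W(\theta)+\frac{2i}{3a}\big[\sqrt3\sin\theta\pm(1-\cos\theta)\big].
$$

Here $W(\theta)$ is (3) evaluated at $q=2\theta\mathbf n/(\sqrt3a)$, and the sign depends on the direction of $\mathbf n$.

The function $z^2p$ is a polynomial of degree four. On the unit circle $\operatorname{Re}p>0$, except at $z=1$. There $p$ has a simple zero, with $p'(1)=2/(\sqrt3a)>0$.

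For $\delta>0$, the function $p+\delta$ has winding number zero. So $z^2(p+\delta)$ has exactly two roots outside the unit circle. For small $\delta$, the root near $z=1$ lies inside. Letting $\delta\to0$, we find that $p$ has two roots with $|z_{1,2}|>1$.

We can now choose $f_l=1+c_1z_1^l+c_2z_2^l$ with $f_0=f_1=0$. For a double root, $z_2^l$ is replaced by $lz_1^l$. Since $f_l\to1$ in the interior, $\kappa=1$. ∎

For a polygon bounded by such edges, $\kappa$ is determined almost everywhere, and the whole sequence converges.

The zigzag value has a simple meaning. For constant $\kappa$ put $T=\operatorname{diag}(\kappa^{-1/2},\kappa^{1/2})$. Then $\mathcal D_\kappa=T^{-1}\mathcal D_1T^{-1}$, a known congruence [20]. If $\mathcal D_\kappa\psi=k\psi$, the spinor $T^{-1}\psi$ solves the massive NB problem with mass $m=k\sinh\ln\kappa$. A zigzag edge thus reflects like the wall of a massive NB with

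$$
\beta=\frac mk=\pm\frac{3t_1}{2M}.\tag{25}
$$

For the value $M=0.3t_1$ used in Ref. [2], this gives $|\beta|=5$ and $\lambda\approx10.1$, far from the massless NB.

*The rectangle.* Consider a rectangle with two armchair sides and two zigzag sides ending on opposite sublattices. Around its boundary, $\kappa$ takes the values $1,\lambda,1,1/\lambda$. Unlike the NB, the limit is not invariant under rotation by $\pi$. The loss of twofold symmetry seen in the wave functions of Ref. [2] therefore persists in the continuum limit.

*The triangle.* The eigenvalues can differ as well. Take an equilateral triangle with three zigzag edges ending on $A$, so that $\kappa=1/\lambda$. Denote the diagonal blocks of $\mathcal D_1^{-1}$ by $G_1$ and $-G_2$. Equation (11) gives

$$
\langle f_1,G_1f_1\rangle+\langle f_2,G_2f_2\rangle=\oint|(\mathcal D_1^{-1}f)_1|^2 ,
$$

so that $G_1,G_2\ge0$. The operator $\mathcal D_\kappa^{-1}=T\mathcal D_1^{-1}T$ has diagonal blocks $\lambda G_1$ and $-G_2/\lambda$, and its off-diagonal blocks are those of $\mathcal D_1^{-1}$. Its expectation value in the normalized NB eigenspinor $\phi$ belonging to $k_1$ yields

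$$
\lim_{a\to0}\frac1{\tilde k_1}\ \ge\ \frac1{k_1}+\frac{1-\lambda^{-1}}{k_1^2}\oint|\phi_1|^2 .\tag{26}
$$

The integral is positive, because otherwise $\phi$ would extend to a compactly supported eigenfunction of $D$ in the plane. So for every fixed $M$, the lowest level of this triangle fails to converge to that of the NB. For large $M$ we have $1-\lambda^{-1}\simeq3t_1/2M$, and the discrepancy is at least of order $t_1/M$, the order of the first term in (17).

### D. Haldane GBs with armchair facets

A suitable choice of edges removes this discrepancy at any $M$.

**Theorem 4.** *Let $\Omega$ be simply connected, and fix any $M>0$. There are polygons $\Omega^{(a)}\subset\Omega$ with armchair sides, which exhaust $\Omega$ as $a\to0$, with the following property. The Haldane GB formed by all sites of $\Omega^{(a)}$ satisfies $\tilde k_n\to k_n(\Omega)$ for every $n$.*

*Proof.* Choose simply connected polygons $\Omega_j\subset\Omega$, with sides parallel to the bonds, that eventually contain every compact subset of $\Omega$. Their sides are armchair edges. For fixed $j$, Theorems 2 and 3 give $\tilde k_n\to k_n(\Omega_j)$.

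It remains to show that $k_n(\Omega_j)\to k_n(\Omega)$. We use the conformal covariance of the NB, which was employed for numerical purposes in Ref. [21]. Let $w$ map the unit disc conformally onto $\Omega$. The transformation

$$
V\psi=\big(\sqrt{w'}\;\psi_1\circ w,\ \overline{\sqrt{w'}}\;\psi_2\circ w\big)
$$

preserves (12) with $\kappa=1$ and obeys $DV=|w'|VD$. Moreover, $|w'|^{1/2}V$ is unitary. Hence $\mathcal D_1^{-1}$ on $\Omega$ is unitarily equivalent to $|w'|^{1/2}G\,|w'|^{1/2}$, where $G$ is the inverse of the NB operator on the disc. Its kernel is

$$
G(z,z')=\frac1{2\pi}\begin{pmatrix}(1-z\bar z')^{-1}& i(z-z')^{-1}\\ i(\bar z-\bar z')^{-1}&-(1-\bar zz')^{-1}\end{pmatrix}.
$$

This equivalence also holds in the presence of corners. For smooth, compactly supported $u$, the spinor $Gu$ is smooth on the closed disc. At distance $\rho$ from a corner of opening $\vartheta<2\pi$, one has $(w^{-1})'=O(\rho^{\pi/\vartheta-1})$ [22]. Therefore $V^{-1}Gu=O(\rho^{-1/4})$, and this spinor belongs to $\mathcal X$.

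All entries of $G$ are bounded by $C/|z-z'|$. By the Hardy–Littlewood–Sobolev inequality, $G$ maps $L^{4/3}$ boundedly to $L^4$. By Hölder's inequality, $|w'|^{1/2}G|w'|^{1/2}$ then depends continuously, in operator norm, on $w'\in L^2$.

By Carathéodory's kernel theorem [22], the normalized maps $w_j$ onto $\Omega_j$ converge locally uniformly to $w$. In addition, $\|w_j'\|^2=|\Omega_j|\to|\Omega|=\|w'\|^2$. So $w_j'\to w'$ in $L^2$, and all eigenvalues converge. Finally, take $\Omega^{(a)}=\Omega_{j(a)}$, with $j(a)\to\infty$ sufficiently slowly. ∎

## V. Conclusions

We have turned the statistical resemblance between Haldane GBs and NBs into convergence theorems for individual levels. The NB is obtained for arbitrary edges when $1\ll M/t_1\ll1/a$, and for arbitrary $M$ when the boundary consists of armchair facets. The first route comes with the error bound (17). It also covers massive NBs, whose simulation by the noncritical Haldane model was proposed in Ref. [2].

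For fixed $M$ and general edges, the limits belong to the larger family (12), and zigzag edges give $\kappa=\lambda^{\pm1}$. This does not contradict the numerical results of Refs. [2,4], since different operators can share universal correlations. It does show that such correlations cannot identify the BC.

Some questions remain open. We transfer spectral statistics from the NB to the lattice, but we do not prove that chaotic NBs obey random-matrix statistics. The window in (19) is much smaller than those studied numerically, and Theorem 4 provides no rate. For curved, unfaceted edges at fixed $M$, we have established $\kappa$ only along subsequences, with upper and lower bounds. Its dependence on the edge orientation remains to be computed.
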